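# Căldăraru's conjecture without formality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calaque, Rossi and Van den Bergh proved that the Hochschild–Kostant–Rosenberg maps, twisted by the square root of the Todd class, form an isomorphism of precalculi. We give a short proof in their full generality: Lie algebroids on ringed sites, over any field of characteristic zero. It uses no formality theorem, graphs, coordinate spaces or Fedosov resolutions. The cap product is handled by one integration by parts, whose coefficients come from Euler's beta integral. The other three operations are deduced from the cap product.

## 1. Introduction

Let $k$ be a field of characteristic $0$, let $(X,\mathcal O)$ be a site ringed in commutative $k$-algebras, and let $L$ be a Lie algebroid on it, locally free of rank $r$. Write $T,\Omega,D,C$ for the complexes of $L$-polyvector fields, forms, polydifferential operators and Hochschild chains. Let $\mathbf D(k)$ be the derived category of sheaves of $k$-vector spaces on $X$.

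**Theorem** ([CRV, Theorem 1.1]). *The morphisms*
$$\mathrm{hkr}\circ i_{\sqrt{\mathrm{td}(L)}}:T\to D,\qquad \sqrt{\mathrm{td}(L)}\wedge\mathrm{hkr}^t:C\to\Omega$$
*form an isomorphism of precalculi in $\mathbf D(k)$. That is, they are invertible and they identify the cup products, the brackets, the cap products and the Lie derivatives.*

The proof also shows that the second map carries Connes' operator to the de Rham differential. For the tangent sheaf of a smooth variety, taking hypercohomology and using the comparison in [CRV2] gives the ring and module statements conjectured by Căldăraru [Că], exactly as in [CRV]. We do not use or reprove the separate $L_\infty$ statement [CRV, Theorem 1.3].

**Previous proofs.** The cup product statement goes back to Kontsevich [Ko]. Calaque and Van den Bergh [CV] proved it together with the bracket statement. Dolgushev, Tamarkin and Tsygan [DTT] obtained a non-explicit isomorphism of calculi by operadic methods. The proof of the full theorem in [CRV] combines:

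- the formality theorems of Kontsevich [Ko] and Shoikhet [Sh];
- their compatibility with cup and cap products [Ko, CR];
- the evaluation of wheel integrals;
- a globalization by formal geometry.

The recent version for dg manifolds by Liao, Stiénon and Xu [LSX] also rests on the two formality theorems and on formal geometry. I know of no earlier proof that avoids formality.

**What is new.** The new contribution is the proof. It has three ingredients.

1. *A direct solution of the Kashiwara–Vergne equations, in the form we need* (§3). These equations, and their use for the Duflo theorem, are due to [KV]. They were solved in [AM] using Kontsevich's integrals and in [AT] using associators. Our solution is a variant of the one that [AET] attaches to the Knizhnik–Zamolodchikov equation; see also [AN]. In [AET] the Jacobian is found from the pentagon equation, braid groups and a cohomology computation. Here it is a beta integral, evaluated by a two-term recurrence, in the spirit of Varchenko's determinant formulas [Va].

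2. *A replacement for globalization* (§§4–5). By work of Kapranov, Markarian and Ramadoss [Ka, Ma, Ra], $D$ is the enveloping algebra of a Lie algebra $L[-1]$ whose bracket is the Atiyah class. Atiyah classes vanish in $\mathbf D(k)$, since jet sequences split $k$-linearly. This vanishing supplies the invariance that the Kashiwara–Vergne argument needs.

3. *A reduction of the whole theorem to the cap product* (§§6–7). The reduction is immediate when $L$ has a volume form; compare the Calabi–Yau case in [HN]. We show that a volume form can always be adjoined.

Beyond elementary analysis, the outside inputs are the Poincaré–Birkhoff–Witt theorem and the classical facts recalled in §2.

## 2. Conventions and classical facts

We use unshifted gradings and the Koszul sign rule. Unadorned tensor products and symmetric algebras are over $\mathcal O$. Let $\mathbf D(\mathcal O)$ be the derived category of $\mathcal O$-modules. An identity written with letters $u,v,c,f$ always means an equality of morphisms out of the corresponding tensor product, not merely an equality on cohomology.

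Let $U$ be the enveloping algebra of $L$. It is a cocommutative $\mathcal O$-coalgebra. Put
$$\mathfrak g=L[-1],\quad T=S(\mathfrak g),\quad \Omega=S(\mathfrak g^*),\quad D=\bigoplus_{n\ge0}U[-1]^{\otimes n},\quad C=\mathcal Hom_{\mathcal O}(D,\mathcal O).$$
The complexes $T$ and $\Omega$ have zero differential. The complex $D$ is the cobar complex of $U$, with concatenation as cup product. The map $\mathrm{hkr}:T\to D$ is graded symmetrization, and $\mathrm{hkr}^t:C\to\Omega$ is its transpose.

For both pairs $(T,\Omega)$ and $(D,C)$, the cap product $\iota$ is the transpose of the cup product:
$$\langle v,\iota_uc\rangle=(-1)^{|u||v|}\langle u\cup v,c\rangle,\qquad\text{hence}\qquad \iota_{u\cup v}=(-1)^{|u||v|}\iota_v\iota_u. \tag{1}$$
We write $i_\sigma$ for the contraction of polyvectors by a form $\sigma$. For forms of even degree it is the transpose of $\sigma\wedge-$. For forms of odd degree this holds up to sign.

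**HKR.** By the PBW theorem [Ri], ordered monomials in a local basis of $L$ identify the coalgebra $U$ with $\mathcal O\otimes_kS(k^r)$. So $\mathrm{hkr}$ is locally the scalar extension of the classical quasi-isomorphism from $\bigwedge k^r$ to the cobar complex of $S(k^r)$. Hence $\mathrm{hkr}$ and $\mathrm{hkr}^t$ are locally homotopy equivalences, and $C$ is the dual of $D$ in $\mathbf D(\mathcal O)$.

A complex that is locally extended from $k$ is K-flat. All tensor products below are therefore also derived tensor products.

**The Cartan formulas.** Let $d$ be the de Rham differential on $\Omega$ and $B$ Connes' operator on $C$. In $\mathbf D(k)$ we have
$$\mathrm{Lie}_u=[B,\iota_u],\qquad \iota_{[u,v]}=[\iota_u,\mathrm{Lie}_v]. \tag{2}$$
The same formulas hold for $(T,\Omega)$ with $d$ in place of $B$. Other sign conventions change them in the same way for both pairs. Moreover,
$$\mathrm{hkr}^t\circ B=d\circ\mathrm{hkr}^t. \tag{3}$$

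For the Hochschild complexes of an associative algebra, (2) holds up to homotopies given by universal formulas [Ri, DGT, Ge]. For a commutative algebra, the map $\mu(f_0\otimes\dots\otimes f_n)=f_0\,df_1\cdots df_n/n!$ satisfies $\mu B=d\mu$ [Lo, §2.3].

We recall how these facts pass to Lie algebroids. The jet algebra $J=\mathcal Hom_{\mathcal O}(U,\mathcal O)$ carries the Grothendieck connection. It also carries a commuting action of $L$ by $\mathcal O$-linear derivations, $(lf)(u)=f(ul)$. The operations on $(D,C)$ are defined by viewing $D$ and $C$ as the horizontal sections of the polydifferential cochain complex and the completed chain complex of $J$ over $\mathcal O$. Universal formulas, including those for normalization, commute with the connection. This gives $B$ and (2).

For a horizontal chain $c$, the form $\mathrm{hkr}^t(c)$ sends $(l_1,\dots,l_n)$ to the value at $1\in U$ of the horizontal jet $\mu(c)(l_1,\dots,l_n)$. A horizontal jet satisfies $(lf)(1)=l(f(1))$. So the usual formula for the exterior derivative gives (3).

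**Atiyah classes** [At]. For a vector bundle $V$, the Atiyah class $\mathrm{at}_V:V\to V\otimes\mathfrak g^*$ is the morphism in $\mathbf D(\mathcal O)$ defined by the jet sequence
$$0\to V\otimes L^*\to J^1V\to V\to0.$$
The local splittings of this sequence are the $L$-connections on $V$. The class is natural in $V$, satisfies the Leibniz rule for tensor products, and extends to graded bundles by shifts and sums. Taking the jet of a section splits the sequence $k$-linearly. Therefore
$$\mathrm{at}_V=0\quad\text{in }\mathbf D(k). \tag{4}$$

Put $a_n=\operatorname{tr}(\mathrm{at}_L^n)\in H^n(X,\bigwedge^nL^*)$, and set
$$\varphi(s)=\frac12\log\frac{\sinh(s/2)}{s/2},\qquad \tau=\exp\bigl(-\operatorname{tr}\varphi(\mathrm{at}_L)\bigr).$$
Then $\sqrt{\mathrm{td}(L)}=e^{a_1/4}\tau$. Until §8 we work with the mutually transpose isomorphisms
$$I=\mathrm{hkr}\circ i_\tau,\qquad I^t=\tau\wedge\mathrm{hkr}^t .$$

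## 3. An identity for the Campbell–Hausdorff series

Let $\mathcal A$ be the algebra of noncommutative power series in $x,y$, and let $Z=\log(e^xe^y)$. Write $|u|$ for the class of $u\in\mathcal A$ modulo the closed span of commutators.

Adjoin a letter $p$. Every Lie series that is linear in $p$ equals $u\cdot p:=u(\operatorname{ad}x,\operatorname{ad}y)\,p$ for a unique $u\in\mathcal A$. For a Lie series $A(x,y)$, define $\partial A\in\mathcal A$ by
$$A(x+[p,x],\,y)=A+(\partial A)\cdot p+(\text{higher order in }p). \tag{5}$$

Put $\psi(s)=s\varphi'(s)$. By Euler's formula for $\zeta(2m)$,
$$\psi(s)=\sum_{m\geq 1}\frac{B_{2m}}{2\,(2m)!}s^{2m}=-\sum_{m\ge1}\frac{\zeta(2m)}{(2\pi i)^{2m}}s^{2m}.$$

**Proposition 1.** *There are Lie series $A,W$ with rational coefficients such that the derivation $E$ defined by $Ex=x+[A,x]$ and $Ey=y$ satisfies*
$$EZ=Z+[W,Z], \tag{6}$$
*and such that*
$$|\partial A|=-|\psi(x)+\psi(y)-\psi(Z)|. \tag{7}$$

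*Proof.* We first work in $\mathbb C\langle\!\langle a,b\rangle\!\rangle$, with $c=a+b$. All limits, integrals and estimates are taken coefficient by coefficient.

*Step 1: monodromy.* As in [Dr], consider the equation
$$G'=\omega G,\qquad \omega=\frac az+\frac b{z-1}.$$
The power series method gives unique solutions
$$G_0=H_0(z)z^a,\qquad G_1=H_1(z)(1-z)^b,\qquad G_\infty=H_\infty(z)z^c,$$
with $H_j$ holomorphic at $j$ and $H_j(j)=1$. By uniqueness they are group-like. On $(0,1)$ we have $G_0=G_1g$ for a constant group-like $g$. It has no linear term, since $G_0$ and $G_1$ both have linear term $a\log z+b\log(1-z)$.

Set
$$x=2\pi i\,gag^{-1},\qquad y=2\pi i\,b.$$
These are free generators, and we use them to identify our algebra with $\mathcal A$ over $\mathbb C$.

The monodromies of $G_1$ around $0$ and $1$ are $e^x$ and $e^y$. Their product is conjugate, by a group-like element, to the monodromy $e^{2\pi ic}$ of $G_\infty$ along a large circle. Thus
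$$Z=2\pi i\,hch^{-1}$$
for some group-like $h$.

Let $E$ be the derivation with $Ea=a$ and $Eb=b$. Then $A=(Eg)g^{-1}$ and $W=(Eh)h^{-1}$ are Lie series. They satisfy $Ex=x+[A,x]$, $Ey=y$ and (6). Also $|A|=0$, because $A$ has no linear term.

*Step 2: $|\partial A|$ is a logarithmic derivative.* Let $\delta$ be the derivation with $\delta a=[p,a]$ and $\delta b=0$. Put $Ep=0$, so that $E$ commutes with $\delta$. Define $K\in\mathcal A$, with constant term $1$, by
$$K\cdot p=(\delta g)g^{-1}+gpg^{-1}.$$
Then $\delta x=[K\cdot p,x]$ and $\delta y=0$. So $\delta A=((\partial A)K)\cdot p$ by (5). Applying $E$ to the definition of $K$ gives
$$(EK)\cdot p=\delta A+[A,K\cdot p],\qquad\text{that is,}\qquad EK=(\partial A+A)K.$$
For invertible $u$ put $\ell(u)=|(Eu)u^{-1}|$. Then $\ell(uv)=\ell(u)+\ell(v)$, and we have shown that
$$|\partial A|=\ell(K).$$

*Step 3: $K$ is a beta integral.* On $(0,1)$ put $\Psi=G_1^{-1}$ and
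$$w(z)=G_1^{-1}\bigl((1-z)\,pG_1-\delta G_1\bigr).$$
As $z\to1$ we have $w\to0$, because $\delta H_1(1)=0$ and the other factors grow at most like powers of $\log(1-z)$.

As $z\to0$, the relation $\delta(z^a)=[p,z^a]$ gives
$$G_0^{-1}(pG_0-\delta G_0)=p+z^{-a}H_0^{-1}\bigl([p,H_0]-\delta H_0\bigr)z^a\longrightarrow p.$$
Substituting $G_1=G_0g^{-1}$, we find that $w\to K\cdot p$.

Finally,
$$w'=G_1^{-1}\Bigl(-p+(1-z)[p,\omega]-\frac{[p,a]}z\Bigr)G_1=-G_1^{-1}\bigl(p+[p,c]\bigr)G_1=-\bigl(\Psi(1-c)\bigr)\cdot p .$$
Integrating over $(0,1)$ gives $K=K_1$, where
$$K_n=\Bigl(\int_0^1z^{n-1}\Psi\,dz\Bigr)(n-c).$$

*Step 4: evaluation.* Since $\Psi'=-\Psi\omega$,
$$\bigl(z^n(1-z)\Psi\bigr)'=\Psi\bigl((n-a)z^{n-1}-(n+1-c)z^n\bigr).$$
Integrating gives, for $n\ge1$,
$$K_{n+1}=K_n\,(1-c/n)^{-1}(1-a/n). \tag{8}$$

On $(0,1)$ we have $\Psi-(1-z)^{-b}=O\bigl(z^{-1/2}(1-z)^{1/2}\bigr)$. The ordinary beta integral therefore gives
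$$n\int_0^1z^{n-1}\Psi\,dz=\Pi_n+O(n^{-1/2}),\qquad \Pi_n=\prod_{m=1}^n(1-b/m)^{-1}.$$
The coefficients of $\Pi_n^{-1}$ grow at most like powers of $\log n$. Hence $\Pi_n^{-1}K_n\to1$, and so $\ell(K_n)-\ell(\Pi_n)\to0$. Now apply $\ell$ to (8) and sum over $n$:
$$\ell(K)=\sum_{m\ge1}\bigl(\ell(1-c/m)-\ell(1-a/m)-\ell(1-b/m)\bigr)=\sum_{m\ge1}\sum_{j\ge1}\frac{|a^j+b^j-c^j|}{m^j}.$$
The terms with $j=1$ vanish. Since $x,y,Z$ are conjugate to $2\pi i$ times $a,b,c$, we obtain
$$|\partial A|=\sum_{j\ge2}\frac{\zeta(j)}{(2\pi i)^j}\,|x^j+y^j-Z^j|. \tag{9}$$

*Step 5: rationality.* Written in the generators $x,y$, equations (6) and (9) are inhomogeneous linear equations for the coefficients of $A$ and $W$. All constants in them are rational, except possibly the numbers $\zeta(j)/(2\pi i)^j$ for odd $j$, which are purely imaginary. Choose a $\mathbb Q$-linear map $\mathbb C\to\mathbb Q$ that fixes $1$ and kills $i\mathbb R$. Apply it to the coefficients of $A$ and $W$. This preserves (6) and turns (9) into (7). ∎

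## 4. The Lie algebra $\mathfrak g$

The next lemma is due to Ramadoss [Ra] for tangent sheaves; see also [Ma, CSX]. We include a proof along his lines.

**Lemma 2.** *The object $\mathfrak g$ is a Lie algebra in $\mathbf D(\mathcal O)$ with the following properties.*

(a) *The cup product of $D$, transported to $S(\mathfrak g)$ by $\mathrm{hkr}$, is the Campbell–Hausdorff product. Its components are the polarizations of $e^x\otimes e^y\mapsto e^{Z(x,y)}$.*

(b) *The adjoint coaction $\mathfrak g\to\mathfrak g\otimes\mathfrak g^*$ equals $\pm\mathrm{at}_{\mathfrak g}$.*

*Proof.* Let $\bar U\subset U$ be the kernel of the counit. The normalized complex $\bar D=\bigoplus\bar U[-1]^{\otimes n}$ is a quasi-isomorphic dg subalgebra of $D$. It is the enveloping algebra of the free graded $\mathcal O$-Lie algebra $\mathfrak F$ on $\bar U[-1]$. Since $U$ is cocommutative, the differential of a generator is a sum of graded commutators. So $\mathfrak F$ is a dg Lie algebra, locally extended from $k$.

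By PBW, symmetrization $S(\mathfrak F)\to\bar D$ is an isomorphism of complexes. It identifies the Campbell–Hausdorff product with the cup product, because $e^xe^y=e^Z$. The composite
$$S(\mathfrak g)\to S(\mathfrak F)\cong\bar D$$
is $\mathrm{hkr}$, a quasi-isomorphism. Its direct summand $\mathfrak g\to\mathfrak F$ is therefore a quasi-isomorphism too. Transporting the bracket of $\mathfrak F$ to $\mathfrak g$ proves (a).

Let $\mathcal Z^2$ be the sheaf of $2$-cocycles of $\mathfrak F$. We have an exact sequence
$$0\to L\to\bar U\to\mathcal Z^2\to0 .$$
The bracket of $\mathfrak g$ is an element of $\operatorname{Ext}^1(L\otimes L,L)$. Up to sign, it is the pullback of this extension along $l\otimes l'\mapsto l\otimes l'+l'\otimes l$.

That last expression is the reduced coproduct of $ll'\in\bar U$. So, up to sign, the local splittings of the pullback are the $\mathcal O$-bilinear maps of the form
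$$(l,l')\mapsto ll'-\nabla_ll',\qquad \nabla_ll'\in L.$$
Such a map is $\mathcal O$-bilinear exactly when $\nabla$ is a connection. The torsor of splittings is thus the torsor of connections on $L$, which proves (b). ∎

The coactions of $\mathfrak g$ on $T$ and $\Omega$ are obtained from the one on $\mathfrak g$ by duality and the Leibniz rule. The same is true of the Atiyah classes. So (b) and (4) show that
$$\text{the coactions } T\to T\otimes\mathfrak g^*\text{ and }\Omega\to\Omega\otimes\mathfrak g^*\text{ vanish in }\mathbf D(k). \tag{10}$$

**Calculus on $\mathfrak g$.** We regard $\Omega$ as the algebra of functions on $\mathfrak g$, in the following precise sense. For a commutative algebra $R$ in $\mathbf D(\mathcal O)$, the set
$$\mathfrak g(R)=\operatorname{Hom}(\mathcal O,\mathfrak g\otimes R)$$
is an ordinary Lie algebra. A point $z\in\mathfrak g(R)$ is the same as an algebra morphism $\Omega\to R$, which we write $f\mapsto f(z)$. It also defines an $R$-linear endomorphism $\operatorname{ad}z$ of $\mathfrak g\otimes R$. Such endomorphisms have a categorical trace $\operatorname{Tr}$, with values in $\operatorname{Hom}(\mathcal O,R)$.

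For the tautological point $z\in\mathfrak g(\Omega)$, Lemma 2(b) says that $\operatorname{ad}z=\pm\mathrm{at}_{\mathfrak g}$. The series $\varphi$ is even, and the trace on $L[-1]$ is minus the trace on $L$. Hence, for every point $z$,
$$\tau(z)=\exp\operatorname{Tr}\varphi(\operatorname{ad}z). \tag{11}$$

From now on $R=\Omega\otimes\Omega$, with its two tautological points $x,y$. It is graded by polynomial degree and vanishes in degrees above $2r$. So power series in $x,y$ evaluate to finite sums.

Let $\rho:R\to R\otimes\mathfrak g^*$ be the coaction on the first factor. Explicitly, let $p$ be the tautological point of the square-zero algebra $\mathcal O\oplus\mathfrak g^*$. Then $\rho$ is the $p$-linear part of the algebra morphism
$$R\to R\otimes(\mathcal O\oplus\mathfrak g^*),\qquad x\mapsto x+[p,x],\quad y\mapsto y.$$
We also write $\rho$ for the coaction on $\Omega$.

A repeated index will denote the contraction of a factor $\mathfrak g$ with a factor $\mathfrak g^*$. For example, if $A$ is a Lie series, then $F\mapsto\rho_i(A^iF)$ is the composite
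$$R\xrightarrow{\;A\;}\mathfrak g\otimes R\xrightarrow{1\otimes\rho}\mathfrak g\otimes R\otimes\mathfrak g^*\to R.$$
The Leibniz rule gives the integration by parts formula
$$\rho_i(A^iF)=\xi_AF+\operatorname{Tr}(\partial A)\,F. \tag{12}$$
Here $\xi_A=A^i\rho_i$ is the derivation of $R$ with $x\mapsto[A,x]$ and $y\mapsto0$. For the second term, (5) says that $(1\otimes\rho)A$ is the endomorphism $\partial A(\operatorname{ad}x,\operatorname{ad}y)$, and its contraction is its trace.

## 5. The cap product

**Proposition 3.** *In $\mathbf D(k)$ we have $I^t(\iota_{Iu}c)=\iota_u(I^tc)$.*

*Proof.* Transport the cup product of $D$ to $T$ by $I$. By Lemma 2(a), the transpose of this product is
$$P:\Omega\to R,\qquad Pf=\kappa\,f(Z),\qquad \kappa=\frac{\tau(x)\,\tau(y)}{\tau(Z)}.$$
Write $P=\sum_{n\ge0}P_n$, where $P_n$ raises polynomial degree by $n$. Then $P_0f=f(x+y)$ is the transpose of the exterior product of $T$.

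For any $Q:\Omega\to\Omega\otimes\Omega$ in $\mathbf D(\mathcal O)$, define the morphism in $\mathbf D(k)$
$$Q^\flat:\;T\otimes_k\Omega\to T\otimes\Omega\xrightarrow{1\otimes Q}T\otimes\Omega\otimes\Omega\xrightarrow{\langle\,,\rangle\otimes1}\Omega .$$
By (1),
$$I^t(\iota_{Iu}c)=P^\flat(u,I^tc),\qquad \iota_uf=P_0^\flat(u,f).$$
So it suffices to show that $P_n^\flat=0$ for $n>0$.

Take $A$ and $W$ from Proposition 1. Let $N$ be the polynomial degree operator on $\Omega$ and on $R$. The derivation $E=N+\xi_A$ of $R$ acts on Lie series in $x,y$ as in Proposition 1.

For each $z\in\{x,y,Z\}$, the difference $Ez-z$ is a bracket with $z$. Hence $E\operatorname{Tr}((\operatorname{ad}z)^n)=n\operatorname{Tr}((\operatorname{ad}z)^n)$. So (11) and (7) give
$$E\kappa=\operatorname{Tr}\bigl(\psi(\operatorname{ad}x)+\psi(\operatorname{ad}y)-\psi(\operatorname{ad}Z)\bigr)\,\kappa=-\operatorname{Tr}(\partial A)\,\kappa .$$
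We also have
$$E\bigl(f(Z)\bigr)=(Nf)(Z)+W^i(\rho_if)(Z).$$
Indeed, both sides are derivations along $f\mapsto f(Z)$, and they agree on $\mathfrak g^*$ by (6). Combining the last two formulas with (12), we get
$$N(Pf)-P(Nf)=W^iP(\rho_if)-\rho_i(A^i\,Pf). \tag{13}$$

Apply $\flat$ to the right side. The first term factors through $1_T\otimes_k(\text{coaction of }\Omega)$. In the second term $\rho_i$ acts on the factor that is paired with $T$, so it can be transposed onto $T$. That term therefore factors through $(\text{coaction of }T)\otimes_k1_\Omega$. In both cases we use that the map from $\otimes_k$ to $\otimes^{\mathbf L}_{\mathcal O}$ is natural for morphisms of $\mathbf D(\mathcal O)$. By (10), both terms vanish.

The left side of (13) is $\sum_n nP_nf$. Hence $\sum_n nP_n^\flat=0$. The component
$$S^i\mathfrak g\otimes_kS^j\mathfrak g^*\to S^m\mathfrak g^*$$
of this sum involves only $n=i+m-j$. So $P_n^\flat=0$ for each $n>0$. ∎

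## 6. The Lie derivative

We need the standard fact that the classes $a_n$ are closed. We recall Bott's argument [Bo] in a form valid on any site.

**Lemma 4.** *We have $d\,a_n=0$ in $H^n(X,\bigwedge^{n+1}L^*)$.*

*Proof.* Let $\mathcal S$ be the sheaf of sets of $L$-connections on $L$. It has sections locally. So the free sheaves $k[\mathcal S^{m+1}]$, with the simplicial differential, resolve the constant sheaf $k$. On this resolution the Atiyah class is represented, up to sign, by $\nabla_1-\nabla_0$. Thus $a_n$ is represented, up to sign, by
$$(\nabla_0,\dots,\nabla_n)\mapsto\operatorname{tr}\bigl((\nabla_1-\nabla_0)\cdots(\nabla_n-\nabla_{n-1})\bigr). \tag{14}$$

Alternation in the connections is a chain map of the resolution that covers the identity of $k$, so it preserves the class. Put $\theta_j=\nabla_j-\nabla_0$. The sign representation of $S_{n+1}$ occurs only once in $(k^{n+1})^{\otimes n}$. Hence the alternation of (14) is a multiple of
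$$s=\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\operatorname{tr}(\theta_{\sigma(1)}\cdots\theta_{\sigma(n)}).$$

Let $F=\sum_j dt_j\,\theta_j+(\sum_jt_j\nabla_j)^2$ be the total curvature of the affine family of connections over the simplex $\Delta^m$. Put
$$c_m(\nabla_0,\dots,\nabla_m)=\int_{\Delta^m}\operatorname{tr}(F^n)\in{\textstyle\bigwedge^{2n-m}}L^* .$$
The integrand is polynomial in $t$, so this makes sense over $k$. The cochain $c_n$ is a nonzero rational multiple of $s$. By the Bianchi identity and Stokes' formula, $d\,c_n$ is, up to sign, the simplicial coboundary of $c_{n-1}$. ∎

By Lemma 4 and the Leibniz rule, $d$ commutes in $\mathbf D(k)$ with multiplication by any polynomial in the $a_n$. So (3) gives $I^tB=d\,I^t$. Proposition 3 and the first formula of (2) now give
$$I^t(\mathrm{Lie}_{Iu}\,c)=\mathrm{Lie}_u(I^tc). \tag{15}$$

## 7. The cup product and the bracket

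Let $*$ be either the cup product or the bracket. Consider the morphism in $\mathbf D(k)$
$$\beta_L(u,v)=I^{-1}(Iu*Iv)-u*v .$$
We must show that $\beta_L=0$.

Formulas (1) and (2) express $\iota_{u*v}$ through cap products and Lie derivatives, in the same way for both pairs. So Proposition 3 and (15) give
$$\iota_{\beta_L(u,v)}f=0 \tag{16}$$
as a morphism on $T\otimes_kT\otimes_k\Omega$.

**If $L$ has a volume form.** Suppose that $\bigwedge^rL^*$ has a global generator $\nu$. Then $u\mapsto\iota_u\nu$ is an isomorphism $T[r]\to\Omega$. Composing (16) with $\nu:k[r]\to\Omega$ shows that $\beta_L=0$.

**Adjoining a volume form.** In general, put $M=\bigwedge^rL$. Let $L'$ be the sheaf of pairs $(l,\eta)$, where $l\in L$ and $\eta:M\to M$ is $k$-linear and satisfies
$$\eta(fm)=l(f)m+f\eta(m)\qquad(f\in\mathcal O,\ m\in M).$$
This is a Lie algebroid. With $\theta=(0,\mathrm{id})$ there is an exact sequence
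$$0\to\mathcal O\theta\to L'\xrightarrow{\ \pi\ }L\to0 .$$

The algebroid $L'$ acts on $M$. Hence it acts by derivations on the commutative algebra $\mathcal O''=\bigoplus_{n\in\mathbb Z}M^{\otimes n}$. So $L''=\mathcal O''\otimes L'$ is a Lie algebroid on the ringed site $(X,\mathcal O'')$. Its determinant is $\mathcal O''\otimes M\cong\mathcal O''$. By the previous case, $\beta_{L''}=0$.

The projection $\pi$ and the inclusion $j:L'\to L''$ induce maps on polyvector fields and on polydifferential operators. These maps commute with cup products, brackets and $\mathrm{hkr}$.

They also commute with $I$, because
$$a_n(L')=\pi^*a_n(L),\qquad a_n(L'')=j\bigl(a_n(L')\bigr).$$
Both equalities follow from (14). For the first, use connections on $L'$ that kill $\theta$ and induce on $L$ the pullback of an $L$-connection. These exist locally, and their differences are block triangular with zero block on $\mathcal O\theta$. For the second, extend connections on $L'$ to $L''$ by the Leibniz rule.

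Consequently
$$j\circ\beta_{L'}=\beta_{L''}\circ(j\otimes j)=0,\qquad \beta_L\circ(\pi\otimes\pi)=\pi\circ\beta_{L'}.$$
On polyvector fields, $j$ is the inclusion of the direct summand $n=0$. Hence $\beta_{L'}=0$. It remains to find a $k$-linear section of $\pi:\bigwedge L'\to\bigwedge L$.

A local generator $m$ of $M$ determines two things:

- an $\mathcal O$-linear splitting $s_m:L\to L'$, defined by $\eta(m)=0$, which we extend to exterior powers;
- a divergence operator on $\bigwedge L$, defined by $\iota_{\operatorname{div}_mu}\nu=d\,\iota_u\nu$, where $\nu$ is the volume form dual to $m$.

Replace $m$ by $fm$ with $f$ invertible, and put $\alpha=f^{-1}df$. Using $\alpha\wedge\iota_u\nu=\iota_{i_\alpha u}\nu$ for the second formula, we find
$$s_{fm}(u)=s_m(u)-\theta\wedge s_m(i_\alpha u),\qquad \operatorname{div}_{fm}u=\operatorname{div}_mu-i_\alpha u .$$
Therefore
$$u\longmapsto s_m(u)-\theta\wedge s_m(\operatorname{div}_mu)$$
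does not depend on $m$. It is a global $k$-linear section of $\pi$. So $\beta_L=0$.

We have proved that $(I,I^t)$ is an isomorphism of precalculi in $\mathbf D(k)$.

## 8. From $\tau$ to the Todd class

It remains to insert the factor $e^{a_1/4}$. Take $A=x$ in (12), on the single factor $\Omega$. Then $\xi_A=0$ and $\partial A=-x$, so
$$\rho_i(x^if)=-\operatorname{Tr}(\operatorname{ad}x)\,f=\pm\,a_1\wedge f .$$
Transposing, we see that $i_{a_1}:T\to T$ factors through the coaction of $T$. By (10) it vanishes in $\mathbf D(k)$. Hence
$$\mathrm{hkr}\circ i_{\sqrt{\mathrm{td}(L)}}=I\quad\text{in }\mathbf D(k).$$

On $\Omega$ we have $[a_1\wedge-,\iota_u]=\iota_{i_{a_1}u}=0$ in $\mathbf D(k)$. By Lemma 4, $a_1\wedge-$ also commutes with $d$. So the automorphism $e^{a_1/4}\wedge-$ commutes with $d$, with cap products, and hence with Lie derivatives. Composing $I^t$ with it gives $\sqrt{\mathrm{td}(L)}\wedge\mathrm{hkr}^t$. This proves the Theorem. ∎
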